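\documentclass{lmcs}
\usepackage{amsmath,amssymb}
\newcommand\R{\mathbb R}
\newcommand\Rbar{\overline{\mathbb R}}
\newcommand\Min{\ensuremath{\mathsf{Min}}}
\newcommand\Max{\ensuremath{\mathsf{Max}}}
\newcommand\Val{\mathsf{Val}}
\newcommand\nxt{\mathsf{next}}
\newcommand\act{\mathsf{act}}
\newcommand\intr{\mathsf{int}}
\newcommand\rk{\mathsf{rk}}
\newcommand\G{\mathcal G}
\newcommand\F{\mathcal F}

\begin{document}

\title{One-Clock Priced Timed Games with Preemption and Non-Linear Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A priced timed game opposes a controller, which minimises the cost of a run of a timed automaton, to an environment, which maximises it. The value problem is undecidable with two clocks. With one clock, it is known to be decidable for turn-based games with constant rates and weights, a bounded clock and a reachability objective. We show that one clock ensures decidability far more generally. Costs may be arbitrary semi-algebraic functions of the clock and of real parameters, the clock may be reset and unbounded, and the objective may include a parity condition. Provided that the game is turn-based, \emph{or} that its transition weights do not depend on the clock, the value is a semi-algebraic function that can be computed. In particular, this solves one-clock games in their original form, where the environment can preempt the controller. The underlying definability theorem holds in every o-minimal expansion of $(\R,<,+,1)$. The proviso cannot be dropped: with preemption and transition weights linear in the clock, the value problem is undecidable for a single clock that is never reset.
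\end{abstract}

\maketitle

\section{Introduction}

Optimal controller synthesis for real-time systems is commonly phrased as a \emph{priced timed game} (PTG for short). Two players, \Min{} and \Max{}, build a run of a timed automaton in which both delays and transitions have a cost. Player \Min{}, the controller, wants to meet its objective as cheaply as possible, and \Max{}, the environment, wants the opposite. The best price that \Min{} can guarantee is the \emph{value} of the game.

Two clocks already make the value problem undecidable, so games with one clock have received much attention. The general decidability results for them concern a rather narrow model. First, the games are \emph{turn-based}: while \Min{} waits, \Max{} cannot move. This excludes a failure or a request that occurs during a delay, although PTGs were introduced with this possibility. Second, costs are linear in the delays, which excludes, for instance, a price of energy that varies continuously during the day. Third, the clock is bounded and the objective is to reach a target.

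As an example, suppose that the clock ranges over $[0,1]$, that \Min{} can end the game at time $y$ for a cost of $(1-y)^2$, and that, until then, \Max{} can end it at any time $z$ for a cost of $z$. From clock value $x$, the value is
\[
\inf_{x\le y\le 1}\max\big((1-y)^2,\,y\big)=\max\Big(x,\frac{3-\sqrt5}{2}\Big).
\]
This function is semi-algebraic, simply because the game lasts one round. Once the game has cycles, costs of both signs and resets, plays may have unboundedly many rounds in bounded time. It is then unclear whether the value has any finite description. We determine when it does.

\subsection*{Related work.}
PTGs were introduced, without the turn-based restriction, in \cite{ABM04,BCFL04}. They are undecidable with three clocks \cite{BBR05,BBM06,BJM15}, and even with two \cite{GOVW25}. With weights of both signs, their value cannot be approximated \cite{GO24}.

With one clock, stopwatch costs were handled in \cite{BBR05}. Turn-based games with non-negative weights were solved in \cite{BLMR06}, and in exponential time in \cite{Rut11,HIM13}. They are PSPACE-hard, and their value functions can have exponentially many pieces \cite{FIS20}. Brihaye, Geeraerts, Haddad, Lefaucheux and Monmege \cite{BGHLM22} allowed negative weights, under a restriction on resets. Monmege, Parreaux and Reynier \cite{MPR25} removed that restriction, with an algorithm that is exponential for unary weights, hence doubly exponential for binary ones. Their theorem is the closest earlier result. Like \cite{BGHLM22}, it assumes turn-based games, linear costs, reachability and a bounded clock, and both papers point out that the usual way of bounding a clock does not apply.

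Non-linear prices lead to undecidability with several clocks, even for one player \cite{BKT16}. O-minimal costs were studied in \cite{BBC09}, for systems that reset all their variables on every transition. Games combining costs with a parity condition were studied in \cite{FGK10}.

\subsection*{Contributions.}
We consider one-clock games with resets and a parity condition, in which the cost of waiting is given by an arbitrary semi-algebraic function of the clock. The status of the value problem is then as follows.
\begin{center}
\begin{tabular}{l|cc}
& constant transition weights & clock-dependent weights\\\hline
turn-based & decidable & decidable\\
with preemption & decidable & undecidable
\end{tabular}
\end{center}
In the three decidable cases we compute the whole value function, uniformly in real parameters (Theorem~\ref{thm:main}). The decidability results of \cite{BLMR06,BGHLM22,MPR25} are special cases of the top left entry. To our knowledge, each of the following is new: the non-turn-based one-clock model with arbitrary rates, non-linear prices, and the undecidability result (Theorem~\ref{thm:undec}). The main theorem also covers unbounded clocks, total-payoff objectives and parameter synthesis.

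We use no result on timed games as a black box, but we borrow several ideas. Treating rates in increasing order, and comparing a game with one in which time does not elapse, go back to \cite{BLMR06,Rut11,HIM13,BGHLM22}. Replacing resets by final costs, and strategies that switch once they have gained enough, are used in \cite{BGHLM22}. The value of a reachability game is described as a greatest fixed point in \cite{MPR25}. The main new ingredients are two bounds on the number of pieces of a value function (Propositions~\ref{prop:constant} and~\ref{prop:turn}), neither of which depends on the magnitude of the costs, and the oscillator of Section~\ref{sec:undec}.

\section{Priced timed games}

\subsection{Notations and definitions}
We let $\Rbar=\R\cup\{-\infty,+\infty\}$ and $c^+=\max(c,0)$. It is convenient to separate locations where time elapses from those where a transition is chosen.

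\begin{defi}
A \emph{PTG} $\G$ has one clock, ranging over $[0,1]$, and a finite set $L$ of locations of three kinds.
\begin{itemize}
\item A \emph{final} location $\ell$ has a final cost $\varphi_\ell\colon[0,1]\to\Rbar$.
\item An \emph{urgent} location belongs to \Min{} or \Max{} and has finitely many outgoing transitions. A transition has a target, a guard $g\subseteq[0,1]$ and a weight $w\colon[0,1]\to\R$, and it may reset the clock.
\item A \emph{waiting} location $\ell$ has a \emph{tariff} $T_\ell\colon[0,1]\to\R$. Either it belongs to a player and has one successor $\nxt(\ell)$, or it is \emph{shared} and has two successors $\act(\ell)$ and $\intr(\ell)$.
\end{itemize}
Every non-final location has a priority in $\mathbb N$. The game is \emph{turn-based} if no location is shared. It has \emph{constant weights} if the weight of each transition is a constant function.
\end{defi}

A round from a configuration $(\ell,x)$ goes as follows. If $\ell$ is urgent, its owner picks a transition whose guard contains $x$. This costs $w(x)$, and the clock becomes $0$ if the transition resets it. If $\ell$ is a waiting location that belongs to a player, this player picks $y\in[x,1]$ and the play moves to $(\nxt(\ell),y)$. If $\ell$ is shared, \Min{} \emph{announces} a time $y\in[x,1]$. Then \Max{} either \emph{accepts}, and the play moves to $(\act(\ell),y)$, or \emph{interrupts} at some $z\in[x,y]$, and the play moves to $(\intr(\ell),z)$. In all cases, waiting in $\ell$ from $x$ to $x'$ costs $T_\ell(x')-T_\ell(x)$.

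The \emph{price} of a play that ends in a final configuration $(\ell,x)$ is its accumulated cost plus $\varphi_\ell(x)$. A player that has no available transition loses: the price is $+\infty$ if \Min{} is stuck and $-\infty$ if \Max{} is. An infinite play has price $-\infty$ if the greatest priority seen infinitely often is even, and $+\infty$ otherwise. Reachability games are those in which all priorities are $1$.

For each $c\in\R$, the plays of price at most $c$ form a Borel set, so the corresponding game is determined \cite{Mar75}. Hence each configuration $s$ has a value $\Val_\G(s)\in\Rbar$: \Min{} can guarantee a price below any $c>\Val_\G(s)$, and \Max{} a price above any $c<\Val_\G(s)$. We say that a player \emph{switches} at $s$ when it follows such a strategy from then on, with $c$ as close to the value as needed.

\begin{rem}\label{rem:models}
The usual models are instances of this one. A location of rate $r$ in a turn-based game is a waiting location with tariff $rx$, followed by an urgent location. If deadlocks of \Max{} should have price $+\infty$, as in \cite{BGHLM22}, they are detected by a guard on entry. A location with both controllable and uncontrollable transitions is a shared location $\ell$, where $\act(\ell)$ offers the former to \Min{} and $\intr(\ell)$ offers the latter to \Max{}. Ties go to \Max{}. Invariants are put in the guards, and a deadline $d$ by which \Max{} must move is a transition of \Min{}, with guard $x=d$, to a final location of cost $-\infty$.

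A bounded clock can be rescaled to $[0,1]$. An unbounded clock $t$ is replaced by $x=t/(1+t)$, and the point $1$ is excluded from the guards of the original transitions. A rate $r$ then gives the tariff $rx/(1-x)$, extended arbitrarily at $1$. Tariffs need not be bounded or continuous.
\end{rem}

Fix an o-minimal expansion of $(\R,<,+,1)$, that is, one whose definable subsets of $\R$ are finite unions of points and intervals. The main example is the real field, whose definable sets are the semi-algebraic ones. Others are $(\R,<,+,1)$ itself and the real exponential field. \emph{Definable} means definable without parameters. A \emph{definable family} $(\G_\theta)$ consists of PTGs with the same graph, resets and priorities, indexed by a definable set of tuples $\theta$, whose guards, weights, tariffs and final costs are definable in $(\theta,x)$. We use the monotonicity and uniform finiteness theorems \cite[Chapter~3]{vdD98} in the following form.

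\begin{itemize}
\item[(O)] For every definable family of functions $f_\theta\colon[0,1]\to\Rbar$ there is $N$ such that, for each $\theta$, at most $N$ points cut $[0,1]$ into open intervals on each of which $f_\theta$ is either constant, or real-valued, continuous and strictly monotone.
\end{itemize}
For a semi-algebraic family, $N$ can be found by testing $N=0,1,\dots$ with Tarski's decision procedure \cite{Tar51}.

\subsection{Properties of the value}
For $Y\colon L\times[0,1]\to\Rbar$, let $F(Y)(\ell,x)$ be the value of the game in which one round is played from $(\ell,x)$ and the next configuration $s$ has final cost $Y(s)$. For a final location, $F(Y)(\ell,x)=\varphi_\ell(x)$. For a shared one, $F(Y)(\ell,x)$ is
\[
\inf_{y\in[x,1]}\max\Big(T_\ell(y)+Y(\act(\ell),y),\ \sup_{z\in[x,y]}\big(T_\ell(z)+Y(\intr(\ell),z)\big)\Big)-T_\ell(x).
\]

\begin{lem}\label{lem:bellman}
We have $\Val_\G=F(\Val_\G)$. Moreover, no value changes if a location $k$ is made final with cost $\Val_\G(k,\cdot)$, or if a resetting transition with target $\ell'$ is redirected, without reset, to a new final location of constant cost $\Val_\G(\ell',0)$.
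\end{lem}
\begin{proof}
In each case, we compare $\G$ with a game that stops some plays early and charges the value of the configuration reached. A player can play almost optimally in the stopped game, and switch when it stops. This guarantees almost the same price in $\G$, since the price of a play is the cost of any prefix plus the price of the rest. Both players can do so, hence the values agree.
\end{proof}

Let $k$ be a non-final location of maximal priority. For $X\colon[0,1]\to\Rbar$, let $\G[X]$ be the game in which $k$ is made final with cost $X$, and let
\[H(X)=F(\Val_{\G[X]})(k,\cdot),\]
where $F$ is the operator of $\G$. The next lemma is the standard link between parity and fixed points (see \cite{FGK10}).

\begin{lem}\label{lem:fix}
If $k$ has odd priority, $\Val_\G(k,\cdot)$ is the greatest $X$ with $X\le H(X)$. If $k$ has even priority, it is the least $X$ with $X\ge H(X)$.
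\end{lem}
\begin{proof}
By Lemma~\ref{lem:bellman}, $\Val_\G(k,\cdot)$ is a fixed point of $H$. Suppose that the priority is odd, $X\le H(X)$ and $c<X(x)$. From $(k,x)$, \Max{} maintains the following invariant: at each visit to a configuration $(k,x')$, the accumulated cost plus $X(x')$ exceeds $c$. As $X(x')\le H(X)(x')$, it can play one round, and then follow a strategy of $\G[X]$, so that the total price in $\G[X]$ exceeds $c$. Either the play returns to $k$ with the invariant restored, or it never returns and its price exceeds $c$. A play that returns infinitely often has price $+\infty$. Thus $X\le\Val_\G(k,\cdot)$. The even case is symmetric.
\end{proof}

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $(\G_\theta)$ be a definable family of PTGs that all have constant weights, or are all turn-based. Then $(\theta,x)\mapsto\Val_{\G_\theta}(\ell,x)$ is definable for every location $\ell$. If the family is semi-algebraic, a formula defining this function can be computed.
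\end{thm}

\begin{thm}\label{thm:undec}
It is undecidable whether $\Val_\G(\ell,0)\le0$, for reachability PTGs $\G$ with no reset, zero tariffs, constant rational final costs, guards that are rational intervals, and transition weights of the form $ax$ with $a\in\mathbb Q$.
\end{thm}

\subsubsection*{Proof strategy}
By Lemma~\ref{lem:fix}, the value is an extremal solution of an inequality between functions. This description is second-order. It becomes first-order as soon as the value is known to have a bounded number of pieces of known shapes, since one can then quantify over the coefficients of the pieces. Such a bound only has to be proved for games without resets, by Lemma~\ref{lem:bellman}, provided that it is uniform in the final costs. Section~\ref{sec:constant} proves it for constant weights, and Section~\ref{sec:compute} derives Theorem~\ref{thm:main} in that case. Section~\ref{sec:turn} proves the bound for turn-based games, by a different argument. Section~\ref{sec:undec} proves Theorem~\ref{thm:undec}.

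\section{PTGs with constant weights}\label{sec:constant}

In this section, $\G$ has constant weights. Let $n$ be the number of non-final locations, let $M$ be the number of transitions plus twice the number of waiting locations, and let $s=|L|+M$.

An open interval $J\subseteq(0,1)$ is \emph{regular} if:
\begin{itemize}
\item every guard contains $J$ or is disjoint from it;
\item on $J$, every final cost is constantly $+\infty$, constantly $-\infty$, or real-valued;
\item the \emph{base functions}, namely $0$, the tariffs, and the functions $-\varphi_\ell$ that are real-valued on $J$, are continuous on $J$, and the difference of any two is constant or strictly monotone on $J$.
\end{itemize}

\begin{prop}\label{prop:constant}
A regular interval can be cut into at most $2^{6s^2}$ open intervals, and the points between them, so that on each interval every function $\Val_\G(\ell,\cdot)$ is $+\infty$, $-\infty$, or $c-S$ with $c\in\R$ and $S$ a base function.
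\end{prop}

Fix a regular interval $J$ and write $V_\ell=\Val_\G(\ell,\cdot)$. By Lemma~\ref{lem:bellman}, we may assume that there is no reset. We may also assume that all waiting locations are shared. For one that belongs to \Min{}, let $\act(\ell)=\nxt(\ell)$, and let $\intr(\ell)$ be final with cost $-\infty$. For one that belongs to \Max{}, let $\intr(\ell)=\nxt(\ell)$, and let $\act(\ell)$ be final with cost $-\infty$ at $1$ and $+\infty$ elsewhere. These changes only add final locations whose cost is constant on $J$.

Up to additive constants, the base functions can be listed as $S_1,\dots,S_m$, with $m\le 2s$, so that $S_j-S_i$ is strictly increasing on $J$ whenever $i<j$. Each $S_j$ is monotone, because $0$ is a base function. The \emph{rank} $\rk(\ell)$ of a waiting location is the index of $T_\ell$. The rank of a final location with real cost is the index of $-\varphi_\ell$.

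\subsection{Continuity}

\begin{lem}\label{lem:cont}
On $J$, each $V_\ell$ is constantly $+\infty$, constantly $-\infty$, or real-valued and continuous.
\end{lem}
\begin{proof}
Let $[p,q]\subseteq J$ and $x,x'\in(p,q)$. Choose an increasing homeomorphism of $[0,1]$ that maps $x$ to $x'$ and is the identity outside $(p,q)$. It preserves the guards and the order, so applying it to all clock values gives a bijection on plays and on strategies. This bijection preserves infinite prices.

Let $\omega=\sum_j|S_j(q)-S_j(p)|$. As there is no reset, the delays of a play do not overlap. Their parts outside $[p,q]$ are unchanged. Their parts inside $[p,q]$ have total cost at most $\omega$ in absolute value, both in the play and in its image. The final cost changes by at most $\omega$. Hence $V_\ell(x)$ and $V_\ell(x')$ are the same infinity, or they differ by at most $3\omega$. Finally, $\omega$ tends to $0$ as $[p,q]$ shrinks to a point.
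\end{proof}

Call $\ell$ \emph{finite} if $V_\ell$ is real-valued on $J$. A \emph{move} $\ell\to\ell'$ is a transition whose guard contains $J$, or one of the two edges of weight $0$ from a waiting location to its successors. There are at most $M$ moves. The \emph{gap} at $x$ of a move of weight $w$ from a finite location is
\[w+V_{\ell'}(x)-V_\ell(x)\in\Rbar.\]
Every finite urgent location has a move.

\subsection{Plans}
A \emph{plan} of a player selects a move in each of its finite urgent locations, and makes a decision in each finite waiting location. It \emph{allows} the selected moves, all moves from urgent locations of the opponent, and the following moves from a waiting location $\ell$.
\begin{itemize}
\item A plan of \Min{} either \emph{acts} or \emph{waits} in $\ell$. It always allows the move to $\intr(\ell)$. If it acts, it also allows the move to $\act(\ell)$.
\item A plan of \Max{} either \emph{interrupts} in $\ell$, and allows the move to $\intr(\ell)$, or \emph{waits}, and allows the move to $\act(\ell)$.
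\end{itemize}
A cycle is \emph{even} or \emph{odd} according to its greatest priority. The following lemma turns a plan into a bound on the value.

\begin{lem}\label{lem:cert}
Let $x\le u$ in $J$, let $j$ be a rank, and put $U_\ell=V_\ell+S_j$. Let $\sigma$ be a plan of \Min{}, $A$ a set of finite locations, and $(c_\ell)_{\ell\in A}$ real numbers. Suppose that the moves allowed by $\sigma$ from $A$ are divided into \emph{internal moves} and \emph{exits} such that:
\begin{enumerate}
\item an internal move $\ell\to\ell'$ of weight $w$ has $\ell'\in A$ and $w+c_{\ell'}\le c_\ell$, and all cycles of internal moves are even;
\item an exit $\ell\to\ell'$ of weight $w$ has $w+U_{\ell'}(z)\le c_\ell$ for all $z\in[x,u]$;
\item if $\ell\in A$ is final, or $\sigma$ waits in $\ell\in A$, then $\rk(\ell)\le j$ and $U_\ell(u)\le c_\ell$.
\end{enumerate}
Then $U_\ell\le c_\ell$ on $[x,u]$ for all $\ell\in A$. The same holds for a plan of \Max{}, with odd cycles, and with the inequalities of (1)--(3) and of the conclusion reversed.
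\end{lem}
\begin{proof}
At a configuration $(\ell,z)\in A\times[x,u]$ of a play, let $Q$ be the accumulated cost plus $c_\ell-S_j(z)$. We show that \Min{} can keep the price below the initial value of $Q$, up to an arbitrarily small error.

Player \Min{} follows $\sigma$. Where $\sigma$ acts, it announces the current time. Where $\sigma$ waits, it makes the announcement $y\ge u$ of an almost optimal strategy from $(\ell,u)$. Since $\rk(\ell)\le j$, waiting in $\ell$ from $z$ to $z'\le u$ costs at most $S_j(z')-S_j(z)$, so it does not increase $Q$. If \Max{} interrupts before $u$, an allowed move is taken. Any other reply is also a reply from $(\ell,u)$. Then \Min{} continues with its almost optimal strategy, and by (3) the price is at most $Q$, up to the error.

Internal moves do not increase $Q$. After an exit, \Min{} switches, and (2) gives the bound. If a final location $\ell\in A$ is reached, the price is at most $Q$ by (3), because $U_\ell$ is non-decreasing when $\rk(\ell)\le j$. In the remaining case, the play takes internal moves forever and has price $-\infty$.

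For \Max{}, only the behaviour in waiting locations differs. Where the plan interrupts, \Max{} does so at once. Where the plan waits, \Max{} accepts any announcement $y<u$, and replies to an announcement $y\ge u$ as an almost optimal strategy from $(\ell,u)$ would. Now $Q$ never decreases, and the rest is symmetric.
\end{proof}

\subsection{The local game}
For $u\in J$, we define a finite game $\Lambda(u)$ on the finite locations, with payoffs in $\{-\infty,1,\dots,m,+\infty\}$.
\begin{itemize}
\item In an urgent location, the owner takes a move.
\item In a waiting location $\ell$, \Max{} may take the move to $\intr(\ell)$. If it does not, \Min{} either takes the move to $\act(\ell)$ or waits. Waiting ends the game with payoff $\rk(\ell)$.
\item A move with positive gap at $u$ ends the game with payoff $+\infty$, and a move with negative gap ends it with payoff $-\infty$.
\item A final location $\ell$ gives payoff $\rk(\ell)$. Infinite plays give $\pm\infty$ according to the parity condition.
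\end{itemize}
Positional strategies in $\Lambda(u)$ are exactly plans. For each threshold, $\Lambda(u)$ is a finite parity game, so each player has one plan that wins from its whole winning region \cite{EJ91}. Let $\lambda_u(\ell)$ be the value of $\ell$ in $\Lambda(u)$.

\begin{lem}\label{lem:local}
For every finite $\ell$, the value $\lambda_u(\ell)$ is a rank. It is the unique rank $j$ such that $V_\ell+S_j$ is constant on $[x,u]$ for some $x<u$.
\end{lem}
\begin{proof}
Let $j$ be a rank, and let $\sigma$ be a plan of \Min{} that ensures a payoff at most $j$ from $A=\{\ell\mid\lambda_u(\ell)\le j\}$. The moves that it allows from $A$ have gap at most $0$ at $u$. Those of gap $0$ stay in $A$ and form only even cycles; we declare them internal. The final locations of $A$, and the locations of $A$ where $\sigma$ waits, have rank at most $j$. Put $c_\ell=U_\ell(u)$. Exits have negative gap at $u$, so by continuity they satisfy condition (2) of Lemma~\ref{lem:cert} for some $x<u$. Hence $\lambda_u(\ell)\le j$ implies $U_\ell\le U_\ell(u)$ just to the left of $u$. Symmetrically, $\lambda_u(\ell)\ge j$ implies $U_\ell\ge U_\ell(u)$ there.

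It remains to exclude infinite values. Let $A=\{\ell\mid\lambda_u(\ell)=-\infty\}$, and let $\sigma$ ensure $-\infty$ from $A$. Then $A$ has no final location, and $\sigma$ never waits in $A$. Lemma~\ref{lem:cert} applies with $x=u$ and $c_\ell=U_\ell(u)-\varepsilon$, for small $\varepsilon>0$, which is absurd unless $A$ is empty. The value $+\infty$ is excluded symmetrically. Uniqueness holds because $S_j-S_i$ is strictly increasing for $i<j$.
\end{proof}

Call a game \emph{untimed} if it has no waiting location and no reset, its guards are $[0,1]$, and its weights and final costs are constant. We record a consequence for Section~\ref{sec:turn}.

\begin{cor}\label{cor:untimed}
In an untimed game, \Min{} has a plan that allows, from finite locations, only moves of gap at most $0$, and whose allowed cycles of zero-gap moves are even. Symmetrically, \Max{} has a plan with gaps at least $0$ and odd cycles. From every finite location, a simple path of zero-gap moves leads to a final location.
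\end{cor}
\begin{proof}
Here $m=1$, so $\lambda_u=1$ on all finite locations. Take an optimal plan for each player in $\Lambda(u)$. The play that follows both plans has payoff $1$, and gives the path.
\end{proof}

\subsection{Counting the pieces}
Lemma~\ref{lem:local} does not prevent pieces from accumulating. We bound their number one rank at a time.

\begin{lem}\label{lem:plateau}
Let $I\subseteq J$ be an open interval, let $j$ be a rank, and put $U_\ell=V_\ell+S_j$. Suppose that each finite location is either \emph{low}, meaning that $V_\ell+S_i$ is constant on $I$ for some $i<j$, or \emph{high}, meaning that $\lambda_u(\ell)\ge j$ for all $u\in I$. Then, on $I$:
\begin{enumerate}
\item $U_\ell$ is non-increasing for every high $\ell$;
\item the gap of every move from a high to a low location is strictly increasing;
\item if none of these gaps vanishes, then $U_\ell$, for $\ell$ high, has at most $2^M$ \emph{plateaus}, i.e.\ maximal non-degenerate intervals on which it is constant.
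\end{enumerate}
\end{lem}
\begin{proof}
(1) By Lemma~\ref{lem:local}, for each $u\in I$ we have $U_\ell\ge U_\ell(u)$ just to the left of $u$. Given $p<q$ in $I$, let $z$ be the least point of $[p,q]$ with $U_\ell(z)\ge U_\ell(q)$, which exists by continuity. The previous observation excludes $z>p$.

(2) The gap is $w+(V_{\ell'}+S_i)+(S_j-S_i)-U_\ell$, where the second term is constant.

(3) Let $u\le q$ in $I$ with $\lambda_u(\ell)=j$. We claim that there is a simple path of moves from $\ell$ to some $\ell'$, of total weight $w$, such that
\begin{equation}\label{eq:height}
U_\ell(u)=w+U_{\ell'}(q).
\end{equation}
There are at most $2^M$ simple paths from $\ell$. Distinct plateaus have distinct heights by (1), and any finitely many plateaus contain interior points to the left of a common $q\in I$. So the claim implies (3).

Let $\sigma$ be a plan of \Min{} that ensures a payoff at most $j$ from $\ell$ in $\Lambda(u)$. Let $A$ be the set of locations reachable from $\ell$ by allowed moves whose gap at $u$ is zero. They are all high, by the hypothesis on gaps. If some $\ell'\in A$ has $U_{\ell'}(u)=U_{\ell'}(q)$, then a simple path of such moves from $\ell$ to $\ell'$ gives~\eqref{eq:height}.

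Otherwise, $U_k(q)<U_k(u)$ for all $k\in A$. We apply Lemma~\ref{lem:cert} on $[u,q]$ with $c_k=U_k(u)-\varepsilon$, the internal moves being those with zero gap at $u$. Its condition (1) holds by the choice of $\sigma$. So does its condition (3), for small $\varepsilon>0$. Consider an exit $k\to k'$ of weight $w'$. Its gap at $u$ is negative, and there are three cases, for $z\in[u,q]$ and small $\varepsilon$.
\begin{itemize}
\item If $V_{k'}=-\infty$, there is nothing to check.
\item If $k'$ is high, then $w'+U_{k'}(z)\le w'+U_{k'}(u)\le c_k$.
\item If $k'$ is low, the gap is continuous and does not vanish, so it is at most $-\varepsilon$ on $[u,q]$. Hence $w'+U_{k'}(z)\le U_k(z)-\varepsilon\le c_k$.
\end{itemize}
The lemma gives $U_\ell(u)\le U_\ell(u)-\varepsilon$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:constant}]
We show, for $j=1,\dots,m+1$, that $J$ can be cut into at most $2^{3s(j-1)}$ open intervals on each of which every finite location is low or high with respect to $j$. For $j=1$, all are high on $J$.

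Consider one interval obtained for $j\le m$. Cut it at the zeros of the gaps of moves from high to low locations. There are at most $M$ such points, by Lemma~\ref{lem:plateau}(2). Cut each resulting interval at the endpoints of the plateaus of the high non-final locations. There are at most $2n2^M$ such points, by Lemma~\ref{lem:plateau}(3). On each new interval, a high non-final location is either inside a plateau or outside all of them, so it is low or high with respect to $j+1$. Final locations have a fixed rank and need no cut. The number of intervals has been multiplied by at most $(M+1)(2n2^M+1)\le2^{3s}$.

For $j=m+1$, every finite location is low, and $3sm\le 6s^2$.
\end{proof}

\section{Computing the value function}\label{sec:compute}

Let $\F$ be a finite list of functions $[0,1]\to\Rbar$. A function $X\colon[0,1]\to\Rbar$ is an \emph{$N$-spline over $\F$} if there are at most $N$ points, including $0$ and $1$, such that between two consecutive ones $X$ is $+\infty$, $-\infty$, or $c+f$ with $c\in\R$ and $f\in\F$. Its values at these points are arbitrary. If $\F$ depends definably on $\theta$, the $N$-splines form a definable family $X_{\theta,\xi}$. Here $\xi$ is a tuple of $O(N)$ reals that lists the points, the values at these points, the constants, and codes for the discrete choices.

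\begin{lem}\label{lem:criterion}
Let $\mathcal C$ be the class of PTGs with constant weights, or the class of turn-based PTGs. Suppose that every definable family in $\mathcal C$ admits $N$ and a definable list $\F_\theta$ such that all functions $\Val_{\G_\theta}(\ell,\cdot)$ are $N$-splines over $\F_\theta$. Suppose also that $N$ and $\F_\theta$ are computable for semi-algebraic families. Then Theorem~\ref{thm:main} holds for $\mathcal C$.
\end{lem}
\begin{proof}
We use induction on the number of non-final locations. If there are none, the values are the final costs. Otherwise, choose $k$ as in Lemma~\ref{lem:fix}. The games $\G_\theta[X_{\theta,\xi}]$ form a definable family in $\mathcal C$ with fewer non-final locations. Their values are therefore definable in $(\theta,\xi,x)$. So is $H(X_{\theta,\xi})(x)$, as $F$ only involves sums, infima and suprema.

Suppose that $k$ has odd priority. Since $\Val_{\G_\theta}(k,\cdot)$ is itself an $N$-spline, Lemma~\ref{lem:fix} shows that it is the greatest $N$-spline $X_{\theta,\xi}$ with $X_{\theta,\xi}\le H(X_{\theta,\xi})$. This is a first-order condition on $(\theta,\xi)$. For any $\xi$ that satisfies it, the values of $\G_\theta$ are those of $\G_\theta[X_{\theta,\xi}]$, by Lemma~\ref{lem:bellman}. The even case is symmetric. All steps are effective.
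\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for constant weights]
Apply (O) to the indicator functions of the guards, to the final costs, and to the differences of base functions. This cuts $[0,1]$ into a number of regular intervals that is bounded independently of $\theta$. Proposition~\ref{prop:constant} then gives the hypothesis of Lemma~\ref{lem:criterion}, with $\F_\theta$ consisting of $0$, the functions $-T_\ell$ and the functions $\varphi_\ell$.
\end{proof}

Despite its generality, this procedure stays within the time bound that \cite{MPR25} gives for linear turn-based games with binary weights.

\begin{prop}\label{prop:complexity}
Consider PTGs with constant rational weights, whose guards are rational intervals, and whose tariffs and final costs are piecewise polynomial, with rational coefficients and breakpoints and with degrees in unary. One can compare $\Val_\G(\ell,0)$ with a given rational in doubly exponential time.
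\end{prop}
\begin{proof}
Polynomially many points cut $[0,1]$ into intervals that are regular for $\G$. The recursion of Lemma~\ref{lem:criterion} has depth at most $s$. All its splines can be taken over the list $\F$ of the original game. Indeed, cutting at the points of a spline yields intervals that are regular for the next game, with the same base functions up to constants. Each level multiplies the number of points by at most $2^{6s^2+1}$, so all splines have exponentially many parameters.

Each level also adds a bounded number of quantifier blocks, and uses the formula of the next level polynomially many times. We obtain a prenex sentence of exponential size, with $\omega=O(s)$ blocks of $n_1,\dots,n_\omega$ variables, where $\prod_i n_i$ is still singly exponential. By \cite{Ren92}, a sentence with $p$ polynomials of degree at most $d$ is decided in time $(pd)^{2^{O(\omega)}\prod_i n_i}$ times a polynomial in its size.
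\end{proof}

We now state two consequences of Theorem~\ref{thm:main}. Its turn-based case is proved in the next section, which does not use them.

\begin{cor}
The value problem is decidable for non-turn-based one-clock priced timed games with arbitrary integer rates and weights, whether or not the clock is bounded. For a bounded clock, the value functions are piecewise affine with rational coefficients. If some rates, weights and guard constants are real parameters, the set of parameters for which the value is below a given rational is semi-algebraic and computable.
\end{cor}
\begin{proof}
Use Remark~\ref{rem:models} and quantifier elimination. For the second statement, apply Theorem~\ref{thm:main} in the structure $(\R,<,+,1)$.
\end{proof}

For the \emph{total-payoff} objective, an infinite play that satisfies the parity condition is priced by the upper limit of its accumulated costs, instead of $-\infty$. Other prices are unchanged.

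\begin{cor}
Theorem~\ref{thm:main} also holds for the infimum of the total payoffs that \Min{} can guarantee.
\end{cor}
\begin{proof}
We adapt a construction of \cite{BGHM17}. Before each round, let \Max{} request to stop if it wishes. Then \Min{} either agrees, which ends the game with final cost $0$, or vetoes, which visits an odd priority greater than all others. The other new locations have priority $0$. The new game belongs to the same class.

If \Min{} guarantees a total payoff below $c$, it plays in the same way in the new game, and agrees exactly when the accumulated cost is below $c$. It then vetoes finitely often, and the price is below $c$. Conversely, suppose that \Min{} guarantees a price below $c$ in the new game. In the old game, it simulates this strategy, pretending that a request is made exactly when the accumulated cost is at least $c$. All these requests must be vetoed. In an infinite play they must be finitely many, and the parity condition must hold. So the total payoff is at most $c$.
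\end{proof}

\section{Turn-based PTGs with arbitrary weights}\label{sec:turn}

When weights depend on the clock, a move changes the slope of the value, so ranks are no longer preserved. We use instead a property that is specific to turn-based games: a location that belongs to one player has a monotone value, up to its tariff.

\begin{prop}\label{prop:turn}
The class of turn-based PTGs satisfies the hypotheses of Lemma~\ref{lem:criterion}.
\end{prop}

This completes the proof of Theorem~\ref{thm:main}. Fix a definable family of turn-based games, and one of its members. Below, \emph{uniformly bounded} means bounded by a number that depends only on the family. In the semi-algebraic case, all these numbers are computable.

\subsection{Preparation}
Remove the resets by Lemma~\ref{lem:bellman}, treating the new constant final costs as further parameters. Next, make all tariffs zero. To this end, precede each waiting location $\ell$ by a transition of weight $-T_\ell$ and follow it by a transition of weight $T_\ell$, using new urgent locations with the priority of $\ell$. Write $V_\ell$ for the value of $\ell$, and $n$ for the number of waiting locations. If $\ell$ is a waiting location of \Max{}, then
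\[V_\ell(x)=\sup_{y\ge x}V_{\nxt(\ell)}(y),\]
so $V_\ell$ is non-increasing. For a waiting location of \Min{}, it is non-decreasing.

Let $\F$ consist of the sums of the weights along simple paths, including $0$. For a path that ends in one of the original final locations, we also include this sum plus the final cost. By (O) and monotonicity, a uniformly bounded number of points cut $[0,1]$ into open intervals $J$ on which:
\begin{itemize}
\item every guard is constantly true or constantly false, and every weight is continuous;
\item every $f\in\F$ is constantly $+\infty$, constantly $-\infty$, or real-valued and continuous, and the difference of two real-valued ones is constant or strictly monotone;
\item the value of every waiting location is constantly $+\infty$, constantly $-\infty$, or real-valued.
\end{itemize}
Fix such an interval $J$. A point of $J$ is a \emph{cutpoint} if, for some $\ell$, there is no neighbourhood of it on which $V_\ell$ is $+\infty$, $-\infty$, or a single function $c+f$ with $f\in\F$. Two such functions that agree on a non-degenerate interval agree on $J$. It therefore suffices to bound the number of cutpoints uniformly.

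\subsection{Comparison with an untimed game}
Fix $[p,q]\subseteq J$. A waiting location is \emph{active} if its value is not constant on $[p,q]$. In that case, let $\mathit{lo}_\ell$ and $\mathit{hi}_\ell$ be the minimum and the maximum of $V_\ell$ on $[p,q]$. Both are real.

For $x\in[p,q]$, define an untimed game $\mathcal U(x)$. Keep the transitions enabled on $J$, and evaluate weights and final costs at $x$. Make each inactive waiting location final, with its constant value. Replace each active location $\ell$ by two urgent locations with the same priority. In the first, still called $\ell$, \Min{} either stops with cost $\mathit{hi}_\ell$ or moves to the second. In the second, \Max{} either stops with cost $\mathit{lo}_\ell$ or moves to $\nxt(\ell)$. Let $X_\ell(x)$ be the value of $\ell$ in $\mathcal U(x)$.

These games have constant weights. They belong to finitely many definable families, whose parameters include $x$ and the constants just introduced. By Section~\ref{sec:compute} and (O), there is a uniform bound $C$ such that at most $C$ points cut $(p,q)$ into open intervals $I$ with the following property. On $I$, each location of $\mathcal U(x)$ has a value that is constantly $+\infty$, constantly $-\infty$, or real, and the gap in $\mathcal U(x)$ of each move from a finite location has constant sign.

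Fix such an interval $I$. The plans and paths of Corollary~\ref{cor:untimed}, chosen at one point of $I$, are valid on all of $I$. In particular, each real-valued $X_\ell$ is of the form $c+f$ on $I$, with $f\in\F$, and the finite gaps are continuous.

Now make all waiting locations final with their values, both in the timed game and in $\mathcal U(x)$, using Lemma~\ref{lem:bellman}. Time does not elapse in the two resulting games. They differ only in the costs of the active locations, which lie in $[\mathit{lo}_\ell,\mathit{hi}_\ell]$ in both. Hence $V_\ell$ and $X_\ell$ take the same infinite values, and for the other locations, which we call \emph{finite}, the function
\[D_\ell=V_\ell-X_\ell\]
is bounded on $I$. Let $K$ consist of the active locations of \Max{} and an extra symbol $*$, with $V_*=X_*=D_*=0$.

\begin{lem}\label{lem:barrier}
Let $[x,y]\subseteq I$ and $\eta\colon[x,y]\to\R$. Suppose that each $k\in K$ satisfies one of the following:
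\begin{itemize}
\item[(a)] $D_k\le\eta$ on $[x,y]$;
\item[(b)] $D_k(y)\le\eta(y)$, and $X_k+\eta$ is non-increasing on $[x,y]$.
\end{itemize}
Then $D_\ell\le\eta$ on $[x,y]$ for every finite $\ell$ and for $\ell=*$.
\end{lem}
\begin{proof}
Either condition for $*$ gives $\eta\ge0$. Let $\sigma$ be the plan of \Min{} given by Corollary~\ref{cor:untimed}. At a configuration $(\ell,z)$, with $\ell$ finite and $z\in[x,y]$, let $Q$ be the accumulated cost plus $X_\ell(z)+\eta(z)$. Let $Q_0$ be its initial value. We show that \Min{} can keep the price below $Q_0$, up to an arbitrarily small error. It switches as soon as the accumulated cost plus the current value is at most $Q_0$. Until then, it follows $\sigma$ and never lets time elapse. We check that $Q$ does not increase before the switch.

If $Q\le Q_0$, the switch occurs at any configuration where $D_\ell(z)\le\eta(z)$. This covers final locations, inactive waiting locations, and locations of $K$ that satisfy (a). It also covers active locations where $\sigma$ stops, since there $X_\ell=\mathit{hi}_\ell\ge V_\ell$.

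Suppose that \Max{} waits from $z$ to $z'$ in a location $k$ that satisfies (b). If $z'\le y$, this does not increase $Q$. If $z'>y$, then
\[V_{\nxt(k)}(z')\le V_k(y)\le X_k(y)+\eta(y)\le X_k(z)+\eta(z),\]
so the switch occurs. Apart from such delays, the play follows moves allowed by $\sigma$. Each of them either has a finite gap at most $0$, which is added to $Q$, or leads to the value $-\infty$, where the switch occurs.

Suppose finally that the switch never occurs, so that the play is infinite. The negative gaps are bounded away from $0$ on $[x,y]$. If infinitely many were used, $Q$ would tend to $-\infty$, and the switch would occur because the functions $D_\ell$ are bounded and $\eta\ge0$. So the play eventually uses only allowed moves of gap $0$, and its price is $-\infty$.
\end{proof}

The next lemma says that the timed game can exceed the untimed one only where some active location has become constant.

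\begin{lem}\label{lem:envelope}
The interval $I$ is a union of at most $n+1$ disjoint intervals, on each of which either $V_\ell\le X_\ell$ for all $\ell$, or some active location has constant value. The same holds with $V_\ell\ge X_\ell$.
\end{lem}
\begin{proof}
Enumerate $K$ as $k_1,\dots,k_h$ so that $X_{k_i}-X_{k_j}$ is non-decreasing on $I$ whenever $i<j$. This is possible since these functions have the form $c+f$. Put
\[
\Delta=\max_{k\in K}D_k,\qquad E_i=\Delta+X_{k_i},\qquad I_1=I,\qquad I_{i+1}=\{z\in I_i\mid D_{k_i}(z)<\Delta(z)\}.
\]
Then $I_{h+1}$ is empty. We prove by induction on $i$ that $E_i$ is non-decreasing on $I_i$. This implies that $\Delta-D_{k_i}=E_i-V_{k_i}$ is non-decreasing on $I_i$, so that $I_{i+1}$ is a final segment of $I_i$, and hence an interval.

Let $[x,y]\subseteq I_i$. For $j<i$, the function $\Delta-D_{k_j}$ is positive at $x$, and non-decreasing by induction. So all these functions are at least some $\gamma>0$ on $[x,y]$. Let $e=\sup_{[x,y]}E_i$, which is finite, and suppose that $e>E_i(y)$. Put
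\[\varepsilon=\min(\gamma,e-E_i(y)),\qquad\eta=e-\varepsilon-X_{k_i}.\]
For $j<i$ we have $D_{k_j}\le\Delta-\gamma\le\eta$, which is condition (a) of Lemma~\ref{lem:barrier}. For $j\ge i$, the function $X_{k_j}+\eta$ is non-increasing and $D_{k_j}(y)\le\Delta(y)\le\eta(y)$, which is condition (b). Hence $\Delta\le\eta$, that is, $E_i\le e-\varepsilon$ on $[x,y]$. This is absurd, so $E_i(x)\le E_i(y)$.

On $I_i\setminus I_{i+1}$ we have $V_{k_i}=E_i$. This function is both non-increasing and non-decreasing there, hence constant. If $k_i\ne*$, we have found an active location with constant value. If $k_i=*$, then $\Delta=0$ on this interval, and Lemma~\ref{lem:barrier}, with $x=y$ and $\eta=0$, gives $V_\ell\le X_\ell$ for all $\ell$.

The second statement follows by exchanging the players in both lemmas. Note that where the plan of \Max{} stops, we have $X_\ell=\mathit{lo}_\ell\le V_\ell$.
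\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:turn}]
Let $N_{-1}=0$ and $N_h=(C+1)(2n+2)(N_{h-1}+1)$. We show by induction on $h$ that, if at most $h$ locations are active on $[p,q]$, then $(p,q)$ contains at most $N_h$ cutpoints.

Superpose the two partitions of Lemma~\ref{lem:envelope} on each $I$. This cuts $(p,q)$ into at most $(C+1)(2n+2)$ open intervals, and at most as many points. On each interval, there are two possibilities. If $V_\ell=X_\ell$ for all $\ell$, the interval has no cutpoint. Otherwise an active location has constant value on it, so at most $h-1$ locations are active on each of its compact subintervals. It then has at most $N_{h-1}$ cutpoints.

As $[p,q]\subseteq J$ is arbitrary, $J$ contains at most $N_n$ cutpoints.
\end{proof}

\section{Preemption with clock-dependent weights}\label{sec:undec}

We now prove Theorem~\ref{thm:undec}. All tariffs are zero, all priorities are $1$, and we consider value functions on $(0,1]$. Urgent locations can compute minima and maxima of such functions, and add $ax$ to them. A shared location whose successors $\act$ and $\intr$ have values $a$ and $b$ has value
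\begin{equation}\label{eq:shared}
Y(x)=\inf_{y\in[x,1]}\max\Big(a(y),\sup_{z\in[x,y]}b(z)\Big).
\end{equation}
We use only these equations, which hold by Lemma~\ref{lem:bellman}. The value functions will perform a computation as $x$ decreases from $1$ to $0$. Let $r_m=3^{-m}$, and call $P_m=[r_{m+1},r_m]$ the $m$-th \emph{phase}.

\subsection{An oscillator}
Define six functions $O_i$, with indices modulo $6$, by the following formulas on $P_m$, where $r=r_m$:
\[
\begin{array}{c|cccccc}
i&m&m+1&m+2&m+3&m+4&m+5\\\hline
O_i(x)&r&r-2x&r-4x&-r&2x-r&4x-r
\end{array}
\]
The formulas of consecutive phases agree at their common endpoint. We have $O_{i+3}=-O_i$ and $|O_i(x)|\le3x$.

\begin{lem}\label{lem:osc}
For every rational $\kappa$, each $\kappa O_i$ is the value of a location in a game of the kind described in Theorem~\ref{thm:undec}.
\end{lem}
\begin{proof}
Scaling the costs and shifting the index by $3$ reduces the claim to $\kappa=1$. Write $\langle t\rangle=\min(3x,\max(-3x,t))$. Build a ring of six shared locations with values $Y_i$, whose successors have values
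\[a_i=\langle Y_{i-1}+2x\rangle,\qquad b_i=\langle Y_{i-1}-2x\rangle\qquad\text{for }x<1.\]
Using the guard $x=1$, set $a_i(1)=b_i(1)=O_i(1)$. Since $b_i\le a_i$, equation~\eqref{eq:shared} gives, for $x\le r$,
\begin{gather}
b_i(x)\le Y_i(x)\le a_i(x),\label{eq:between}\\
\min\Big(Y_i(r),\inf_{[x,r]}a_i\Big)\le Y_i(x)\le\max\Big(Y_i(r),\sup_{[x,r]}b_i\Big).\label{eq:hold}
\end{gather}
In particular, $Y_i$ is bounded and $Y_i(1)=O_i(1)$. All these relations are preserved when $(Y_i,a_i,b_i)$ is replaced by $(-Y_{i+3},-b_{i+3},-a_{i+3})$. It therefore suffices to deduce $Y_i\le O_i$ from them.

Assume this inequality at $r=r_m$. Shift the indices so that $m\equiv0$, and for $x\in P_m$ let
\[D_i(x)=\sup_{z\in[x,r]}(Y_i(z)-O_i(z))^+.\]
This function is finite and non-increasing. As $O_i\ge-3x$, we have
\[a_i-O_i\le(Y_{i-1}+2x-O_i)^+,\qquad b_i-O_i\le(Y_{i-1}-2x-O_i)^+.\]
For $i=4,5$ we have $O_i=O_{i-1}+2x$, so \eqref{eq:between} gives $D_i\le D_{i-1}$. For $i=0,1,2,3$, the function $O_i$ is non-increasing on $P_m$, so \eqref{eq:hold} gives
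\[D_i(x)\le\sup_{z\in[x,r]}\big(D_{i-1}(z)+g_i(z)\big)^+,\qquad g_i(z)=O_{i-1}(z)-2z-O_i(z).\]
Here $g_0(z)=2z-2r$, $g_1=g_2=0$ and $g_3(z)=2r-6z$, and all four are at most $0$ on $P_m$. Hence $D_2\le D_1\le D_0$, and $D_5(x)\le D_3(x)\le(D_0(x)+2r-6x)^+$. It follows that
\[D_0(x)\le\sup_{z\in[x,r]}(D_0(z)-4z)^+=(D_0(x)-4x)^+.\]
Thus $D_0=0$, and then all $D_i$ vanish. Induction on $m$ concludes the proof.
\end{proof}

The functions $O_i$ have infinitely many isolated cutpoints. So the definability statement of Theorem~\ref{thm:main} already fails for these games.

\subsection{Registers}
A register reads a number during one phase, applies an affine map to it, and holds the result during the next phase.

\begin{lem}\label{lem:register}
Let $\mu\in\mathbb Z/6\mathbb Z$, and let $\lambda\in(0,1)$, $c$ and $c'$ be rationals with $|c'-c|\ge6$. There is a gadget, attached to an input location with value $f$, whose output value $Y$ has the following property. For every $m\equiv\mu$, if $f=(c+\zeta)r_m$ on $P_m$ for some constant $\zeta\in[-1,1]$, then $Y=(c'+\lambda\zeta)r_m$ on $P_{m+1}$. This holds whatever $f$ is outside $P_m$.
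\end{lem}
\begin{proof}
Let $\Sigma=2(c'-c)/(1-\lambda)$, so that $|\Sigma|\ge12$, and let $B=24(|c'|+1)$. The output is a shared location whose successors have values
\begin{align*}
a&=\max\Big(f+(1-\lambda)\Sigma x,\ \ (c+\Sigma/2)O_\mu-\lambda\Sigma x,\ \ B(O_{\mu+1}-x/2)\Big),\\
b&=B(O_{\mu-1}-5x/2).
\end{align*}
Write $r=r_m$ and $v=(c'+\lambda\zeta)r$, so that $|v|\le Br/24$.

On $P_m$, the first two terms of $a$ are affine, with slopes of opposite signs. They meet at $x^*=(1/2-\zeta/\Sigma)r$, which lies in $[5r/12,7r/12]$, and their common value there is $v$. The third term is $B(r-5x^*/2)\le-Br/24$ at $x^*$, and it is at least $Br/6$ on $P_{m+1}$. Hence $a\ge v$ on $P_m\cup P_{m+1}$, and $a(x^*)=v$.

We have $b=B(3x/2-r)$ on $P_m$, and $b=-B(x/2+r/3)$ on $P_{m+1}$. Hence $b(r)\ge v$, and $b\le v$ on $[r_{m+2},x^*]$.

Now let $x\in P_{m+1}$ in~\eqref{eq:shared}. The announcement $y=x^*$ yields exactly $v$. Any announcement $y\le r$ yields at least $a(y)\ge v$, and any $y\ge r$ yields at least $b(r)\ge v$. So $Y(x)=v$.
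\end{proof}

\subsection{Simulating a counter machine}
We reduce from the halting problem for deterministic two-counter machines \cite{Min67}. The first step is a simulation by a piecewise affine map, in the tradition of \cite{KCG94}.

We may assume that exactly one rule is enabled in each configuration, the halting state having a rule that loops. Encode a configuration by coordinates $z_q\in\{0,1\}$, which indicate the current state $q$, and $z_i=2^{-n_i}$, where $n_i$ is the content of counter $i\in\{1,2\}$. For a rule $t$ with source state $q$, let $e_t$ be
\[z_q,\qquad\min(z_q,2z_i-1),\qquad\text{or}\qquad\min(z_q,2-2z_i),\]
according to whether $t$ has no test, tests $n_i=0$, or tests $n_i>0$. Then $e_t=1$ for the enabled rule, and $e_t\le0$ for the others. Let $\alpha_{t,i}\in\{1/2,1,2\}$ be the factor by which $t$ multiplies $z_i$. The next configuration is encoded by
\[z'_q=\max\Big(0,\max_{t\text{ leading to }q}e_t\Big),\qquad z'_i=\max_t\,\min(e_t,\alpha_{t,i}z_i).\]
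Add the opposite of each coordinate as a new coordinate, updated by the dual formula. The run of the machine is now a sequence of vectors $z^{(m+1)}=\Phi(z^{(m)})$ with entries in $[-1,1]$. Each coordinate $\Phi_k$ is built with $\min$ and $\max$ from $0$ and from \emph{terms} $\alpha z_{k'}+\beta$, where $\alpha\in\{1/2,1,2\}$ and $|\beta|\le2$.

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Let $c_\mu=0$ for even $\mu$ and $c_\mu=20$ for odd $\mu$. For each $\mu\in\mathbb Z/6\mathbb Z$ and each coordinate $k$, we create a location with value $Z_{\mu,k}$ such that
\begin{equation}\label{eq:sim}
Z_{\mu,k}=\big(c_\mu+z^{(m)}_k\big)r_m\quad\text{on }P_m,\text{ for all }m\equiv\mu.
\end{equation}
For each $\mu$ and each term $\alpha z_k+\beta$, attach a register for $\mu$ to $Z_{\mu,k}$, with
\[c=c_\mu,\qquad\lambda=\alpha/3,\qquad c'=(c_{\mu+1}+\beta)/3.\]
The condition $|c'-c|\ge6$ holds. If \eqref{eq:sim} is true for $m\equiv\mu$, this register has value $(c_{\mu+1}+\alpha z^{(m)}_k+\beta)r_{m+1}$ on $P_{m+1}$. The constant $0$ is represented by $c_{\mu+1}O_{\mu+1}$, which equals $c_{\mu+1}r_{m+1}$ there.

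Let $Z_{\mu+1,k}$ combine these locations according to the formula $\Phi_k$. For $Z_{0,k}$, this definition is used under the guard $x<1/3$. Under the guard $x\ge1/3$, the location leads instead to a final location of cost $z^{(0)}_k$. Then \eqref{eq:sim} follows by induction on $m$.

Let $h$ be the coordinate of the halting state, and add a location with value
\[W=\min(Z_{0,h},\ O_0-x,\ O_5-x).\]
The minimum of the last two terms is positive exactly in the interior of the phases $P_m$ with $m\equiv0$. On these phases, $Z_{0,h}=z_h^{(m)}r_m$. Since the halting state loops, $W$ is positive somewhere in $(0,1]$ if and only if the machine halts.

Finally, let $\ell$ be a waiting location of \Max{}, followed by an urgent location of \Max{} with a single transition, of guard $x>0$, to $W$. Then $\Val(\ell,0)=\sup_{(0,1]}W$, which is at most $0$ if and only if the machine does not halt.
\end{proof}

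\section{Conclusion}

The decidability of one-clock priced timed games does not rest on linear costs, on a bounded clock or on the reachability objective. It survives preemption, and it survives clock-dependent transition weights, but not both together. In the decidable cases, the value is definable in any o-minimal structure in which the costs are.

Several questions remain. We have computed values, and have not addressed whether they are attained, nor how to describe almost optimal strategies finitely. We have given no complexity bound for turn-based games with clock-dependent weights, and we have not tried to optimise the bound of Proposition~\ref{prop:complexity}.

\begin{thebibliography}{BGHLM22}

\bibitem[ABM04]{ABM04} R.~Alur, M.~Bernadsky and P.~Madhusudan. Optimal reachability for weighted timed games. In \emph{ICALP}, 2004.

\bibitem[BBC09]{BBC09} P.~Bouyer, T.~Brihaye and F.~Chevalier. Weighted o-minimal hybrid systems. \emph{Annals of Pure and Applied Logic}, 161(3), 2009.

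\bibitem[BBM06]{BBM06} P.~Bouyer, T.~Brihaye and N.~Markey. Improved undecidability results on weighted timed automata. \emph{Information Processing Letters}, 98(5), 2006.

\bibitem[BBR05]{BBR05} T.~Brihaye, V.~Bruy\`ere and J.-F.~Raskin. On optimal timed strategies. In \emph{FORMATS}, 2005.

\bibitem[BCFL04]{BCFL04} P.~Bouyer, F.~Cassez, E.~Fleury and K.~G.~Larsen. Optimal strategies in priced timed game automata. In \emph{FSTTCS}, 2004.

\bibitem[BGHLM22]{BGHLM22} T.~Brihaye, G.~Geeraerts, A.~Haddad, E.~Lefaucheux and B.~Monmege. One-clock priced timed games with negative weights. \emph{Logical Methods in Computer Science}, 18(3), 2022.

\bibitem[BGHM17]{BGHM17} T.~Brihaye, G.~Geeraerts, A.~Haddad and B.~Monmege. Pseudopolynomial iterative algorithm to solve total-payoff games and min-cost reachability games. \emph{Acta Informatica}, 54(1), 2017.

\bibitem[BJM15]{BJM15} P.~Bouyer, S.~Jaziri and N.~Markey. On the value problem in weighted timed games. In \emph{CONCUR}, 2015.

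\bibitem[BKT16]{BKT16} D.~Bhave, S.~N.~Krishna and A.~Trivedi. On nonlinear prices in timed automata. arXiv:1612.04976, 2016.

\bibitem[BLMR06]{BLMR06} P.~Bouyer, K.~G.~Larsen, N.~Markey and J.~I.~Rasmussen. Almost optimal strategies in one clock priced timed games. In \emph{FSTTCS}, 2006.

\bibitem[EJ91]{EJ91} E.~A.~Emerson and C.~S.~Jutla. Tree automata, mu-calculus and determinacy. In \emph{FOCS}, 1991.

\bibitem[FGK10]{FGK10} D.~Fischer, E.~Gr\"adel and \L.~Kaiser. Model checking games for the quantitative $\mu$-calculus. \emph{Theory of Computing Systems}, 47(3), 2010.

\bibitem[FIS20]{FIS20} J.~Fearnley, R.~Ibsen-Jensen and R.~Savani. One-clock priced timed games are PSPACE-hard. In \emph{LICS}, 2020.

\bibitem[GO24]{GO24} Q.~Guilmant and J.~Ouaknine. Inapproximability in weighted timed games. In \emph{CONCUR}, 2024.

\bibitem[GOVW25]{GOVW25} Q.~Guilmant, J.~Ouaknine, I.~Vialard and A.~Wuttke. (Un)Decidability of two-clock weighted timed games. arXiv:2507.10550.

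\bibitem[HIM13]{HIM13} T.~D.~Hansen, R.~Ibsen-Jensen and P.~B.~Miltersen. A faster algorithm for solving one-clock priced timed games. In \emph{CONCUR}, 2013.

\bibitem[KCG94]{KCG94} P.~Koiran, M.~Cosnard and M.~Garzon. Computability with low-dimensional dynamical systems. \emph{Theoretical Computer Science}, 132, 1994.

\bibitem[Mar75]{Mar75} D.~A.~Martin. Borel determinacy. \emph{Annals of Mathematics}, 102(2), 1975.

\bibitem[Min67]{Min67} M.~L.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem[MPR25]{MPR25} B.~Monmege, J.~Parreaux and P.-A.~Reynier. Decidability of one-clock weighted timed games with arbitrary weights. \emph{Logical Methods in Computer Science}, 21(1), 2025.

\bibitem[Ren92]{Ren92} J.~Renegar. On the computational complexity and geometry of the first-order theory of the reals, Part~I. \emph{Journal of Symbolic Computation}, 13(3), 1992.

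\bibitem[Rut11]{Rut11} M.~Rutkowski. Two-player reachability-price games on single-clock timed automata. In \emph{QAPL}, 2011.

\bibitem[Tar51]{Tar51} A.~Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, 1951.

\bibitem[vdD98]{vdD98} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\end{thebibliography}

\end{document}
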